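\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Proof of Cooper pairing and Bose-Einstein condensation in a boson-fermion model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Immobile hard-core bosons hybridized with three half-filled chain bands are shown to superconduct in three dimensions at finite temperature. At weak hybridization $v$ both the bosons and the fermion pairs have off-diagonal long-range order up to at least $(1-o(1))T^*$, where $T^*=\frac12v^2N(0)\ln(t/v)$ and $t$ is the hopping integral. The weak-coupling limit of the condensate density is found exactly. It is unaffected by an intra-cell repulsion $V_c<v/2$ and is zero for $V_c>v/2$. The proof rests on an infrared bound which follows from single-fermion hopping and the Pauli principle. For ideal bosons and a general band, soft modes become macroscopically occupied below a temperature which exceeds Alexandrov's estimate of $T_c$ by the same logarithm.
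\end{abstract}

\noindent{\bf 1. Introduction}

\medskip
\noindent Tightly bound electron pairs which cannot tunnel between cells may still communicate by dissolving into a Fermi sea. The boson-fermion model (BFM) \cite{ran,lee} describes this process, and its mean-field solution is a superconductor. Whether the order survives fluctuations is a delicate question, because the whole phase stiffness has to be generated by the hybridization $v$.

Alexandrov \cite{ale} argued that the divergence of the boson self-energy forbids Cooper pairing for any intra-cell repulsion $V_c$. For localized bosons of density $n_B$ he obtained the condensation temperature $v^2N(0)/\ln(1+1/n_B)$. Friedberg, Ren and Tchernyshyov \cite{fri} replied with an exact identity, by which the fermion $t$-matrix and the boson propagator diverge together, and simultaneous condensation was accepted in Ref.~\cite{ale2}. The identity does not show that a divergence occurs. Calculations of $T_c$ rely on approximations such as the self-consistent $T$-matrix \cite{mic}.

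The known proofs of long-range order do not cover this situation. Infrared bounds \cite{fss,dls}, including those for $\pi$-flux fermions \cite{kom}, use a direct intersite coupling of the order parameter, which localized bosons lack. Mishra and Senthilkumar \cite{mis} have recently proved order without such a coupling in the half-filled Hubbard model at strong interaction. Their result holds in the ground state, and at finite temperature in four or more dimensions. Finite temperature in three dimensions is left open there.

In this paper we prove that a three-dimensional BFM with localized hard-core bosons, a Fermi surface and purely intra-cell interactions has a boson condensate and a Cooper-pair condensate at finite temperature. The condensate density is determined with an error which vanishes at weak coupling, Eq.(31). The pair condensate and $T_c$ are bounded from below, Eqs.(32) and (33), and the critical repulsion is found, Eq.(34). We know of no earlier proof of long-range order in a BFM with localized bosons. The proof requires half filling and a particular band structure. A weaker statement, free of both restrictions, is derived for ideal bosons in Section 5.

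\vspace{1cm}
\noindent{\bf 2. Infrared bound without boson hopping}

\medskip
\noindent We take a periodic cubic lattice of $N=L^3$ cells with $L\equiv2\pmod 4$. Each cell $x$ has one local-pair level, described by a hard-core boson $b_x$, and three fermion orbitals $\mu=1,2,3$. Orbital $\mu$ hops along the axis $\mu$. The grand canonical Hamiltonian is
\begin{align}
H={}&-t\sum_{x,\mu,s}\left(c^\dagger_{x\mu s}c_{x+e_\mu,\mu s}+H.c.\right)
+v\sum_{x,\mu}\left(b_x^\dagger P_{x\mu}+H.c.\right)\notag\\
&+V_c\sum_x\left[\rho_x^2+2\rho_x\left(b_x^\dagger b_x-\tfrac12\right)\right],\tag{1}
\end{align}
where $P_{x\mu}=c_{x\mu\downarrow}c_{x\mu\uparrow}$ and $\rho_x=\sum_{\mu,s}(c^\dagger_{x\mu s}c_{x\mu s}-\frac12)$. The last line is the intra-cell repulsion of Ref.~\cite{ale}, with the one-particle levels placed at half filling. The bands $\xi_{k\mu}=-2t\cos k_\mu$ each have the Fermi-level density of states $\nu=1/(2\pi t)$ per spin, so $N(0)=3\nu$ and the Cooper bubble diverges logarithmically. We define
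\begin{equation}
\ell=\ln\frac tv,\qquad g=\frac{\nu v^2\ell}{4},\qquad T^*=6g=\frac12v^2N(0)\ln\frac tv,\qquad \kappa=\frac{2V_c}{v}.\tag{2}
\end{equation}

In Sections 2--4 the ratio $\kappa\ge0$ is fixed, and $T=1/\beta=\theta T^*$ with $0<\theta\le\theta_0$, where $\theta_0$ is any fixed number. We put $t=1$. Constants $C$, and those in $O(\cdot)$, depend only on $\kappa$ and $\theta_0$. We take $v$ sufficiently small and then $L\ge L_0(v)$, so that momentum sums can be estimated by integrals. All bounds are uniform in $L$ and $\theta$, and therefore also hold as $T\to0$.

It is convenient to use the pseudospins
\[
\sigma^1=b+b^\dagger,\quad\sigma^2=i(b-b^\dagger),\quad\sigma^3=2b^\dagger b-1,\qquad \eta^a=f^\dagger\gamma^af,
\]
where $f=(c_\uparrow,c^\dagger_\downarrow)^T$ is the Nambu spinor and $\gamma^a$ are the Pauli matrices. In particular $\eta^1=P+P^\dagger$. The terms of $H$ which contain bosons are
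\begin{equation}
\sum_{x,\mu,a}u_a\sigma^a_x\eta^a_{x\mu},\qquad u_1=u_2=\frac v2,\quad u_3=\frac{\kappa v}2.\tag{3}
\end{equation}
Fourier components are $O_q=N^{-1/2}\sum_xe^{-iqx}O_x$, with $q_\mu\in(-\pi,\pi]$.

We shall bound the susceptibility of a pair whose two fermions are taken at slightly different imaginary times. Consider the band $\mu=1$ and drop its index. Let $\delta=v^{1/2}$, so that $\delta\ll1\ll\beta$. Put $F(r)=(2\delta-3|r|)/\delta^2$ for $|r|\le\delta$ and $F(r)=0$ for $\delta<|r|\le\beta/2$, and continue $F$ antiperiodically. Then
\begin{equation}
\int_0^\delta F\,dr=\frac12,\qquad\int_0^\delta rF\,dr=0,\qquad\int_{-\delta}^{\delta}F^2dr=\frac2\delta.\tag{4}
\end{equation}
With $O(\tau)=e^{\tau H}Oe^{-\tau H}$ we introduce, for use under the time-ordering sign ${\cal T}$,
\begin{equation}
{\cal A}_x=\int_0^\beta\!\!\int_0^\beta d\tau d\tau'F(\tau-\tau')\left[c_{x\downarrow}(\tau)c_{x\uparrow}(\tau')+c^\dagger_{x\uparrow}(\tau')c^\dagger_{x\downarrow}(\tau)\right].\tag{5}
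\end{equation}
For a real function $h$ on the bonds $(x,x+e_1)$ let
\[
Q(h)=\Big\langle{\cal T}\Big[\sum_xh_x({\cal A}_x-{\cal A}_{x+e_1})\Big]^2\Big\rangle .
\]
This number is real, since $H$ and the $c$'s are real matrices in the occupation basis.

The first step is fermionic reflection positivity \cite{lieb}. Call $1\le x_1\le L/2$ the left half, and let $\bar x=(1-x_1,x_2,x_3)$. Define an antilinear, product-preserving $*$-map from the left operators to the right ones by
\begin{equation}
\Theta(c_{x\mu s})=-i(-1)^{x_\mu}c^\dagger_{\bar x\mu s},\qquad\Theta(b_x)=b^\dagger_{\bar x}.\tag{6}
\end{equation}
It sends each hopping term to its mirror image, sends $P$ to $P^\dagger$, and reverses the signs of $\rho$ and $\sigma^3$. Under ${\cal T}$ it sends ${\cal A}_x$ to ${\cal A}_{\bar x}$. Only band 1 crosses the cut, and both boundary layers, $x_1=1$ and $x_1=L/2$, have odd $x_1$. Hence
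\begin{equation}
H=H_L+\Theta(H_L)-i\sum_\alpha\psi_\alpha\Theta(\psi_\alpha),\tag{7}
\end{equation}
where $H_L$ acts in the left half and $\psi_\alpha$ runs over all $c_{xs}$ and $c^\dagger_{xs}$ of band 1 in these two layers.

Expand in the last term of Eq.(7). In order $n$, moving all $\Theta(\psi)$ to the right gives the total factor $i^n(-1)^{n(n-1)/2}$, which is 1 for even $n$. The normalized trace factorizes between the halves, and odd $n$ do not contribute. For even polynomials $X,Y$ in the time-dependent left fields we obtain
\begin{align}
Z\langle{\cal T}X\Theta(Y)\rangle&=(\Phi(Y),\Phi(X)),\notag\\
\Phi(X)_n&=\frac1{\sqrt{n!}}\,{\rm tr}\left\{e^{-\beta H_L}{\cal T}\left[X\psi_{\alpha_1}(\tau_1)\cdots\psi_{\alpha_n}(\tau_n)\right]\right\}.\tag{8}
\end{align}
Here $Z={\rm tr}\,e^{-\beta H}$, and in the second line the fields evolve with $H_L$. The functions $\Phi(X)_n$ are antisymmetric. They form a vector in an auxiliary {\em fermionic} Fock space, whose one-particle states are square-integrable functions of $(\alpha,\tau)$. Their norms are at most ${\rm const}^{n+1}/\sqrt{n!}$ at fixed $L$ and $\beta$, which justifies the operations below. We write $\Phi=\Phi(1)$, so that $\|\Phi\|^2=Z$.

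The source in $Q(h)$ can be split as $X+W+\Theta(Y-W)$. The left bonds give $X$ and the right bonds give $\Theta(Y)$. The cut bonds give $W-\Theta(W)$, where $W$ is a sum of boundary operators ${\cal A}_x$ with coefficients $\pm h$. By Eq.(8), multiplication by $W$ acts in the auxiliary space as a pair annihilation operator, $\Phi(WX)=\hat W\Phi(X)$.

The singular value decomposition of the kernel $F$ gives $\hat W=\sum_j\lambda_ja_ja'_j$, where all $a_j,a'_j$ annihilate mutually orthogonal modes. By Eq.(4), $\sum_j\lambda_j^2=(4\beta/\delta)\sum_{\rm cut}h^2$. For fermions $[aa',(aa')^\dagger]=1-a^\dagger a-a'^\dagger a'\le1$, and so
\begin{equation}
[\hat W,\hat W^\dagger]\le\frac{4\beta}\delta\sum_{\rm cut}h^2.\tag{9}
\end{equation}

Let $h^+$ and $h^-$ be the bond functions with the sources $X+\Theta(X)$ and $Y+\Theta(Y)$. Both vanish on the cut. All our vectors are real, and Eq.(8) gives
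\begin{align*}
ZQ(h)&=(\Phi,\Phi((X+W)^2))+2(\Phi(Y-W),\Phi(X+W))+(\Phi((Y-W)^2),\Phi),\\
ZQ(h^+)&=2(\Phi,\Phi(X^2))+2\|\Phi(X)\|^2,
\end{align*}
with a similar expression for $h^-$. Multiplying out, one finds the identity
\begin{align}
Z\left[Q(h)-\tfrac12Q(h^+)-\tfrac12Q(h^-)\right]={}&(\Phi,[\hat W,\hat W^\dagger]\Phi)\notag\\
&-\|\Phi(X)-\Phi(Y)+(\hat W-\hat W^\dagger)\Phi\|^2.\tag{10}
\end{align}
By Eqs.(9) and (10), $\tilde Q(h)=Q(h)-(4\beta/\delta)\sum_xh_x^2$ obeys $\tilde Q(h)\le\frac12\tilde Q(h^+)+\frac12\tilde Q(h^-)$.

Now we argue as in Ref.~\cite{dls}. Among the finitely many bond functions with values in $\{0,\pm h_x\}$, choose a maximizer of $\tilde Q$ with the fewest nonzero bonds. If it has a nonzero bond, place the cut through that bond. Both reflected functions are then maximizers, and one of them has fewer nonzero bonds, which is a contradiction. Thus $\tilde Q(h)\le\tilde Q(0)=0$. In momentum space this reads
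\begin{equation}
G(q)\equiv\sum_xe^{iqx}\langle{\cal T}{\cal A}_x{\cal A}_0\rangle\le\frac{2\beta}{\delta(1-\cos q_1)}.\tag{11}
\end{equation}

It remains to express $G$ through an ordinary observable. Time ordering within one pair in Eq.(5), centred at $\tau=0$, gives the Hermitian operator
\begin{equation}
A_x=\int_0^\delta dr\,F(r)\left[c_{x\downarrow}(\tfrac r2)c_{x\uparrow}(-\tfrac r2)-c_{x\uparrow}(\tfrac r2)c_{x\downarrow}(-\tfrac r2)\right]+H.c.\tag{12}
\end{equation}
The $n$-fold commutator of $H$ with $c_x$ is supported within distance $n$ of $x$. Its norm is at most $C^nn!$, since at the $j$-th step each term can meet at most $Cj$ terms of $H$. The Taylor series of $c_x(\tau)$ therefore converges geometrically for $|\tau|\le2\delta$, uniformly in $L$. This has two consequences. First, the bracket in Eq.(12) is $2P_x$ plus a term linear in $r$ plus $O(r^2)$, and Eq.(4) removes the linear term. Second, $\sum_x\|\{c^\#_x(\tau),c^\#_0(\tau')\}\|\le C$ for such times, where $c^\#$ is $c$ or $c^\dagger$.

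Write $\beta^{-1}\langle{\cal T}{\cal A}_x{\cal A}_0\rangle$ as an integral over one period of the time $\tau$ between the centres of the two pairs. For $\delta<\tau<\beta-\delta$ the pairs do not overlap, and the integrand is $\langle A_x(\tau)A_0\rangle$. For $0<\tau<\delta$ the same order is restored by at most four transpositions, each of which produces one of the above anticommutators. For $-\delta<\tau<0$ we compare in the same way with $\langle A_0A_x(\tau)\rangle=\langle A_x(\beta+\tau)A_0\rangle$. The total correction, summed over $x$, is $O(\delta)$. By cubic symmetry we conclude that for each band $\mu$
\begin{equation}
\|A_x-\eta^1_{x\mu}\|\le Cv,\qquad
\chi_A(q)\equiv\int_0^\beta\langle A_{-q}(\tau)A_q\rangle d\tau\le\frac{Cv^{-1/2}}{1-\cos q_\mu}.\tag{13}
\end{equation}

No pair hopping was needed for this bound. Its place is taken by the commutator in Eq.(9). The closest precedent known to us is the work of Salmhofer and Seiler \cite{sal} on strongly coupled lattice gauge theory, where an intersite coupling of fermion bilinears arises from integrating out the gauge field.

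\vspace{1cm}
\noindent{\bf 3. Hybridization energy and boson entropy}

\medskip
\noindent The bound Eq.(13) is useful only in a small part of the Brillouin zone. The other modes will be controlled by the free energy, for which we need three estimates.

Consider one band with $\xi_k=\xi_{-k}$. Let $d_{k\alpha}=f_{k\alpha}$ if the Nambu mode $(k,\alpha)$ is empty in the Fermi sea, and $d_{k\alpha}=f^\dagger_{k\alpha}$ otherwise. The band energy counted from the Fermi sea is $\sum|\xi_k|d^\dagger_{k\alpha}d_{k\alpha}$. Only $CvN$ modes have $|\xi_k|<v$, so
\begin{equation}
\sum_{k,\alpha}|\xi_k|d^\dagger_{k\alpha}d_{k\alpha}\ge K-Cv^2N,\qquad K=\sum_{k,\alpha}E_kd^\dagger_{k\alpha}d_{k\alpha},\qquad E_k=\max(|\xi_k|,v).\tag{14}
\end{equation}
We define the regularized bubble
\begin{equation}
\chi(q)=\frac1N\sum_k\frac1{E_k+E_{k-q}}.\tag{15}
\end{equation}
The inequalities $4/(E+E')\le1/E+1/E'$ and $E+E'\ge2\sqrt{EE'}$ give
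\begin{equation}
\chi(q)\le\chi(0)=\nu\ell+O(1),\qquad\sum_q\chi(q)\le CN.\tag{16}
\end{equation}
For the chain band $\mu$ one also has $E_k+E_{k-q}\ge2|\sin q_\mu|$. Suppose $|\sin q_\mu|\ge\Lambda\ge v$. The fraction of $k$ for which either energy is below $\Lambda$ is $O(\Lambda)$, and these $k$ contribute $O(1)$. For the others we again use $4/(E+E')\le1/E+1/E'$. Thus
\begin{equation}
\chi_\mu(q)\le\nu\ln(1/\Lambda)+C\qquad\mbox{if }|\sin q_\mu|\ge\Lambda\ge v.\tag{17}
\end{equation}

Let us allow the couplings to be any real even functions $u_a(q)$ with $|u_a(q)|\le Cv$. The interaction with the band can be written as
\begin{align}
H_1[u]&=\sum_{a,q}u_a(q)\sigma^a_q\eta^a_{-q}=\sum_kE_k\left(f_k^\dagger D_k+D_k^\dagger f_k\right),\notag\\
D_k&=\frac1{\sqrt N}\sum_{a,q}\frac{u_a(q)\,\sigma^a_q\,\gamma^af_{k-q}}{E_k+E_{k-q}}.\tag{18}
\end{align}
We complete the square mode by mode, a device familiar from lower bounds for Fermi gases \cite{chr}. Let $\lambda>0$. For an empty mode,
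\[
\lambda f^\dagger f+f^\dagger D+D^\dagger f\ge-D^\dagger D/\lambda,
\]
and for an occupied one,
\[
\lambda ff^\dagger+f^\dagger D+D^\dagger f\ge-DD^\dagger/\lambda+\{f^\dagger,D\}+\{D^\dagger,f\}.
\]
The two anticommutators, multiplied by $E_k$, equal $N^{-1/2}u_3(0)\sigma^3_{q=0}\gamma^3_{\alpha\alpha}$. Their sum over the occupied modes vanishes at half filling, and at any filling if $u_3=0$. Therefore
\[
\lambda K+H_1[u]\ge-\lambda^{-1}\sum_{k,\alpha}E_k\{D^\dagger_{k\alpha},D_{k\alpha}\}.
\]

To evaluate the right side, write $D_{k\alpha}=\sum_{x,a}\sigma^a_x\zeta^a_x$. The operators $\zeta^a_x$ are linear in $f$, with $\|\zeta^a_x\|^2\le Cv^2N^{-2}\sum_q(E_k+E_{k-q})^{-2}$. We use
\[
\{\sigma\zeta^\dagger,\sigma'\zeta'\}=\tfrac12\{\sigma,\sigma'\}\{\zeta^\dagger,\zeta'\}+\tfrac12[\sigma,\sigma'][\zeta^\dagger,\zeta'],
\]
together with ${\rm Tr}\,\gamma^a\gamma^b=2\delta_{ab}$ and $N^{-1}\sum_kE_k(E_k+E_{k-q})^{-2}=\chi(q)/2$. The anticommutator part sums to $\sum_{a,q}\chi(q)u_a(q)^2\sigma^a_{-q}\sigma^a_q$. The commutator part involves equal sites only, so its norm is at most $Cv^2\sum_q\chi(q)\le Cv^2N$. This gives our first estimate, the operator inequality
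\begin{equation}
\lambda K+H_1[u]\ge-\frac1\lambda\Big[\sum_{a,q}\chi(q)u_a(q)^2\sigma^a_{-q}\sigma^a_q+Cv^2N\Big].\tag{19}
\end{equation}

The second estimate concerns the repulsion between fermions. From now on $K$ is summed over the bands. The operator $\rho_x^2-\frac32$ is a finite sum of products $c^\dagger_ic_ic^\dagger_jc_j$ of two different flavours $(\mu,s)$, normal ordered with respect to the Fermi sea. In such a product multiply every $d_k$ and $d_k^\dagger$ by $e^{-rE_k}$. The original product is minus the integral of the $r$-derivative over $0<r<\infty$.

Each undifferentiated creation or annihilation factor has norm at most $(N^{-1}\sum_ke^{-2rE_k})^{1/2}\le C(1+r)^{-1/2}$. By normal ordering, the differentiated factor can be moved to the far right if it is an annihilator $\dot d_x(r)$, and to the far left if it is $\dot d^\dagger_x(r)$. Since $\int_0^\infty dr\sum_x\dot d_x^\dagger\dot d_x\le K/2$, the Schwarz inequality gives, in any state,
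\[
\Big|\sum_x\langle\rho_x^2-\tfrac32\rangle\Big|\le C\Big[N\int_0^\infty\frac{dr}{(1+r)^3}\Big]^{1/2}\langle K\rangle^{1/2}.
\]
Hence for every $\epsilon>0$
\begin{equation}
V_c\sum_x\left(\rho_x^2-\tfrac32\right)\ge-\epsilon K-Cv^2N/\epsilon.\tag{20}
\end{equation}

The third estimate says that concentrating the bosons in a few modes costs entropy. A pseudospin with mean value of length $\sqrt y$ has the entropy
\begin{equation}
s(y)=\ln2-\sum_{n\ge1}\frac{y^n}{2n(2n-1)},\tag{21}
\end{equation}
which is concave on $[0,1]$. Take any state of the bosons, with entropy $S_b$, and put $w_a(q)=\langle\sigma^a_{-q}\sigma^a_q\rangle/N$, so that $\sum_qw_a(q)=1$. Let $B=-B$ be a set of at most $p^2N$ momenta, with $p\le1/3$. Let $\Pi_{xx'}$ be the real projector onto these momenta, and $y=\sum_a\sum_{q\in B}w_a(q)\le3$.

We use a variant of the conditioning method of Ref.~\cite{bra}. Independently at each site, we measure $\sigma^1$, $\sigma^2$ or $\sigma^3$ with probability $p$ each, and nothing with probability $1-3p$. Let $z^a_x=\pm1$ be the outcome if $\sigma^a_x$ is measured, and $z^a_x=0$ otherwise. Put $\varphi^a=\Pi z^a/p$. Let $m_x$ be the conditional mean of the pseudospin at an unmeasured site, and $m_x=0$ at a measured one. Averaging over the choices and the outcomes gives
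\begin{equation}
\overline{\sum_x|\varphi_x|^2}=Ny+3\left(\frac1p-1\right)|B|,\qquad
\overline{\sum_xm_x\cdot\varphi_x}=(1-3p)\left(Ny-3|B|\right).\tag{22}
\end{equation}
Define $\tilde y=N^{-1}\overline{\sum_x|m_x|^2}\in[0,1]$. It is bounded below by Eq.(22) and $|m|^2\ge2m\cdot\varphi-|\varphi|^2$. On the other hand, a projective measurement with unrecorded outcome cannot lower the entropy, and each outcome carries at most $\ln2=s(0)$. Subadditivity then gives $S_b\le\overline{\sum_xs(|m_x|^2)}$. By concavity we arrive at
\begin{equation}
\tilde y\ge y-Cp,\qquad S_b\le Ns(\tilde y).\tag{23}
\end{equation}

\vspace{1cm}
\noindent{\bf 4. Bose-Einstein condensation and Cooper pairing}

\medskip
\noindent Off-diagonal long-range order of the bosons and of the fermion pairs means that
\[
n_0=\frac1{N^2}\sum_{x,x'}\langle b^\dagger_xb_{x'}\rangle,\qquad n_P=\frac1{N^2}\sum_{x,x'}\langle P^\dagger_{x\mu}P_{x'\mu}\rangle
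\]
stay positive in the Gibbs state as $L\to\infty$. To show this we combine the infrared bound with a mean-field free energy, as was done for classical spins in Ref.~\cite{bis}. The point is that the mode $q=0$ gains the full energy from all three bands, while every other mode loses at least half of the gain from one band.

Let $\Gamma$ be the set of $q\ne0$ with $|\sin q_\mu|<v^{1/2}$ for all $\mu$. Divide it into three sets $\Gamma_\mu$, assigning $q$ to the first $\mu$ for which $|q_\mu|$ is largest. In three dimensions
\begin{equation}
|\Gamma|\le Cv^{3/2}N,\qquad\sum_{q\in\Gamma_\mu}\frac1{1-\cos q_\mu}\le C\sum_{q\in\Gamma}\frac1{q^2}\le Cv^{1/2}N.\tag{24}
\end{equation}
Let $I_\mu=\frac v2\sum_{a=1,2}\sum_{q\in\Gamma_\mu}\sigma^a_{-q}\eta^a_{q\mu}$ be the hybridization of band $\mu$ with these modes. By gauge invariance the two values of $a$ contribute equally to $\langle I_\mu\rangle$. Since $\sigma$ and $\eta$ commute, $\langle I_\mu\rangle=v\sum_{\Gamma_\mu}\frac12\langle\{\sigma^1_{-q},\eta^1_{q\mu}\}\rangle$. Replacing $\eta^1$ by $A$ changes this by at most $Cv^2N$, according to Eq.(13) and the Schwarz and Parseval relations.

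For two eigenstates with Gibbs weights $p_i,p_j$ and energy difference $\omega$, let $\pi_{ij}=|p_i-p_j|/|\omega|$, with the limit $\beta p_i$ at $\omega=0$. Then $\chi_A(q)=\sum_{ij}\pi_{ij}|(A_q)_{ij}|^2$, and
\[
\frac{p_i+p_j}2=\pi_{ij}\frac\omega2\coth\frac\omega{2T},\qquad T^2\le\left(\frac\omega2\coth\frac\omega{2T}\right)^2\le T^2+\frac{\omega^2}4.
\]
The Schwarz inequality with the weights $\pi_{ij}$ yields
\begin{equation}
\left|\tfrac12\langle\{\sigma^1_{-q},A_q\}\rangle\right|^2\le\chi_A(q)\left[T\langle\sigma^1_{-q}\sigma^1_q\rangle+\tfrac14\langle[\sigma^1_{-q},[H,\sigma^1_q]]\rangle\right].\tag{25}
\end{equation}
The bosons enter $H$ only through the on-site terms Eq.(3), so the double commutator is $O(v)$. By Eqs.(13) and (24), $\sum_{\Gamma_\mu}\chi_A\le CN$. The bracket in Eq.(25) sums over $\Gamma_\mu$ to at most $(T+Cv^{5/2})N\le Cv^2\ell N$. One more Schwarz inequality gives
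\begin{equation}
|\langle I_\mu\rangle|\le Cv^2\ell^{1/2}N.\tag{26}
\end{equation}
This is smaller than $gN$ by a factor of order $\ell^{-1/2}$.

Next we bound the thermodynamic potential $\Omega$ from above by a trial state. For $\kappa<1$ we take independent pseudospins with mean $\sqrt y$ along the axis 1, and put each band in its BCS ground state with $\Delta=u_1\sqrt y$. For $\kappa>1$ we take the staggered mean $(-1)^{x_1+x_2+x_3}\sqrt y$ along the axis 3, and the ground state of the bands in the staggered potential $\Delta=u_3\sqrt y$. In either case each band gains, per cell,
\[
\frac1N\sum_k\left(\sqrt{\xi_k^2+\Delta^2}-|\xi_k|\right)\ge\frac1N\sum_k\frac{\Delta^2}{2|\xi_k|+Cv}\ge\Delta^2(\nu\ell-C).
\]
The induced averages $\langle P\rangle$ and $\langle c^\dagger c-\frac12\rangle$ are $O(v\ell)$, so Wick's theorem gives $V_c\langle\rho_x^2-\frac32\rangle=O(v^3\ell^2)$. Let $e_0$ be the energy of the Fermi sea per cell plus $3V_c/2$. Then
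\begin{equation}
\frac\Omega N-e_0\le g\min_{0\le y\le1}\phi(y)+Cv^2,\qquad\phi(y)=-3\max(1,\kappa^2)\,y-6\theta s(y).\tag{27}
\end{equation}

For the lower bound we start from $\Omega\ge\langle H\rangle-TS_b-TS_f$, where $S_b$ and $S_f$ are the entropies of the reduced Gibbs states. We set the terms $I_\mu$ aside and estimate them by Eq.(26). To the rest of the interaction we apply Eqs.(19) and (20), with $\epsilon=\ell^{-1/2}$ and $\lambda=1-2\epsilon$. This leaves $\epsilon K$ to absorb the fermion entropy:
\[
\epsilon\langle K\rangle-TS_f\ge-6NTe^{-\epsilon v/T}\ge-Cv^2N.
\]
Replacing $1/\lambda$ by 1 costs $C\epsilon g$ per cell. Hence
\begin{equation}
\frac\Omega N-e_0\ge-{\sum_{\mu,a,q}}'\chi_\mu(q)u_a^2w_a(q)-\frac{TS_b}N-Cg\ell^{-1/2},\tag{28}
\end{equation}
where the prime excludes $q\in\Gamma_\mu$ for $a=1,2$.

Let $B$ be the set of $q$ with $|\sin q_\mu|<1/\ell$ for at least one $\mu$. Then $|B|\le CN/\ell$, and Eq.(23) applies with $p=C\ell^{-1/2}$. By Eq.(17), the modes outside $B$ contribute only $O(v^2\ln\ell)$ to Eq.(28). Inside $B$ we use the weights
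\[
y_0=\sum_{a=1,2}w_a(0),\qquad y_\perp=\sum_{a=1,2}\sum_{q\in B}w_a(q),\qquad y_3=\sum_{q\in B}w_3(q).
\]
Here $y_0=4n_0+O(1/N)$, and $y=y_\perp+y_3$ is the quantity in Eq.(23).

Up to $O(v^2)$, the coefficient of $w_3(q)$ in Eq.(28) is at most $3\kappa^2g$, and that of $w_{1,2}(0)$ is $3g$. For $q\ne0$ there are two possibilities. Either $q\in\Gamma$ and one band is excluded from the sum, or $|\sin q_\mu|\ge v^{1/2}$ for some $\mu$ and $\chi_\mu(q)\le\nu\ell/2+C$. In both cases the coefficient of $w_{1,2}(q)$ is at most $5g/2$. Thus
\begin{equation}
\frac1g\left(\frac\Omega N-e_0\right)\ge-3y_0-\frac52(y_\perp-y_0)-3\kappa^2y_3-6\theta s(\tilde y)-C\ell^{-1/2}.\tag{29}
\end{equation}

Suppose that $\kappa<1$. Comparison with Eq.(27) gives
\begin{equation}
[\phi(\tilde y)-\min\phi]+3(\tilde y-y)+\tfrac12(y_\perp-y_0)+3(1-\kappa^2)y_3\le C\ell^{-1/2}.\tag{30}
\end{equation}
The second term is at least $-C\ell^{-1/2}$ and the others are nonnegative. Each term is therefore $O(\ell^{-1/2})$, and in particular $y_0=\tilde y+O(\ell^{-1/2})$.

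By Eq.(21), $\phi'(y)=3[\theta\,{\rm artanh}(\sqrt y)/\sqrt y-1]$. The minimum of $\phi$ is at $y=m^2$, where $m$ is the largest root of $m=\tanh(m/\theta)$. For $\theta\ge1/2$ we have $\phi''\ge1/2$. For $\theta<1/2$ the convex function $\phi'$ vanishes at $m^2$ and has $\phi'(0)\le-3/2$, so $|\phi'(y)|\ge\frac32|y-m^2|$. In both cases $\phi(\tilde y)-\min\phi\ge(\tilde y-m^2)^2/4$. We conclude that for $V_c<v/2$
\begin{equation}
\left|n_0-\frac{m^2}4\right|\le\frac C{[\ln(t/v)]^{1/4}},\qquad m=\tanh\frac{mT^*}T,\tag{31}
\end{equation}
uniformly in the size of the lattice.

The order of the fermions follows by repeating the lower bound with one change. Let $I^0=v(b^\dagger_{q=0}P_{q=0,\mu}+H.c.)$ be the zero-momentum hybridization with one band. We set aside a fraction $\epsilon'=\ell^{-1/4}$ of it before applying Eq.(19). The right side of Eq.(29) then acquires the additional terms
\[
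\epsilon'\langle I^0\rangle/(gN)+(2\epsilon'-\epsilon'^2)y_0 .
\]
The original terms are at least $\min\phi-C\ell^{-1/2}$, so by Eq.(27) the additional ones are at most $C\ell^{-1/2}$. Hence $-\langle I^0\rangle/N\ge2g(y_0-C\ell^{-1/4})$. The Schwarz inequality $|\langle I^0\rangle|\le2vN\sqrt{n_0n_P}$ now gives $\sqrt{n_0n_P}\ge\nu v\ell\,(n_0-C\ell^{-1/4})$. With Eq.(31) we obtain, for every band,
\begin{equation}
n_P\ge\left(\nu v\ln\frac tv\right)^2\left(\frac{m^2}4-\frac C{[\ln(t/v)]^{1/4}}\right).\tag{32}
\end{equation}
The leading term is the BCS value for the gap $vm/2$.

The root $m$ is positive for $T<T^*$ and increases on cooling. Fix any $\theta_1<1$ and any $\kappa<1$. By Eqs.(31) and (32), for every sufficiently small $v>0$ {\em both the bosons and the Cooper pairs have long-range order at all $T\le\theta_1T^*$}. The temperature $T_c$ up to which both orders persist thus satisfies
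\begin{equation}
T_c\ge\left(1-o(1)\right)\frac12v^2N(0)\ln\frac tv\qquad(v/t\to0).\tag{33}
\end{equation}

Suppose now that $\kappa>1$. By Eq.(23), the right side of Eq.(29) is at least $\phi(\tilde y)+3(\kappa^2-1)y_\perp-C\ell^{-1/2}$. Since $y_0\le y_\perp$, Eq.(27) gives
\begin{equation}
n_0\le\frac C{[\ln(t/v)]^{1/2}}\qquad\mbox{for }V_c>v/2.\tag{34}
\end{equation}
The weak-coupling limit of the condensate density therefore drops from $m^2/4$ to zero at exactly $V_c=v/2$.

These results bear directly on the argument of Ref.~\cite{ale}, where the divergence of the bubble at $T=0$ was taken to switch off the pairing interaction. The bare bubble of Eq.(1) diverges in the same way, yet the fermions pair. The upper and lower bounds on the energy both contain the bubble cut off at the scale $v$, and this is finite at $T=0$. A sufficiently strong repulsion does suppress the condensate, but by another mechanism. At half filling the bands are nested, and charge ordering gains more energy than pairing.

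\vspace{1cm}
\noindent{\bf 5. Ideal bosons and a general band}

\medskip
\noindent Reflection positivity was not used in Eq.(19). We can therefore apply it to the Hamiltonian for which $T_c$ was estimated in Ref.~\cite{ale}: one band, $V_c=0$, and canonical bosons with a flat bare energy $\omega_0>0$. The filling is arbitrary. The dispersion is any continuous even function whose density of states is continuous at the Fermi level, with $N(0)>0$. Energies are measured in units of the bandwidth, which takes the place of $t$ in $\ell$. We adjust $\omega_0$ so that the mean boson density has a given value $n_B$. We put $z=v^2N(0)\ell$, keep $T/z>0$ fixed, and let first $L\to\infty$ and then $v\to0$.

Now $\chi(0)=N(0)\ell(1+o(1))$, while Eq.(14) and the two inequalities in Eq.(16) are unchanged. Call a mode soft if $\chi(q)>\ell^{1/2}$. The soft modes include $q=0$, and by Eq.(16) they make up a fraction $\alpha=O(\ell^{-1/2})$ of the zone. Let $n_s$ be the density of bosons in them.

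The derivation of Eq.(19) remains valid with $u_3=0$, because $[\sigma^1_x,\sigma^2_x]$ is a constant. Its leading term becomes $v^2\sum_q\chi(q)(b_q^\dagger b_q+\frac12)$, whose mean is at most $N[zn_s+o(z)]$. Let $s_B(n)=(1+n)\ln(1+n)-n\ln n$ be the largest entropy of a mode with mean occupation $n$. Subadditivity and concavity give
\[
\frac{S_b}N\le\alpha s_B\left(\frac{n_s}\alpha\right)+(1-\alpha)s_B\left(\frac{n_B-n_s}{1-\alpha}\right)=s_B(n_B-n_s)+o(1).
\]
Treating the fermion entropy as before, we find
\begin{equation}
\frac\Omega N-e_0-\omega_0n_B\ge-zn_s-Ts_B(n_B-n_s)-o(z).\tag{35}
\end{equation}

For the upper bound, put on each site a thermal state of density $n_B-n$ displaced by $\sqrt n$. Put the fermions in the BCS ground state with $\Delta=v\sqrt n$. This shows that the left side of Eq.(35) is at most $-zn-Ts_B(n_B-n)+o(z)$ for every $n\in[0,n_B]$. The function is strictly convex, so $n_s$ must tend to its minimizer:
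\begin{equation}
n_s\to\max\left(0,\;n_B-\frac1{e^{z/T}-1}\right).\tag{36}
\end{equation}
A finite fraction of the bosons thus collects in the vanishing fraction of soft modes precisely below
\begin{equation}
T^*_{\rm ideal}=\frac{v^2N(0)\,\ell}{\ln(1+1/n_B)}.\tag{37}
\end{equation}

This exceeds the estimate of Ref.~\cite{ale} by the unbounded factor $\ell$. A logarithm is present in the boson dispersion found there, but it is dropped when the density of states is replaced by a delta function. Since $n_0\le n_s$, Eq.(36) shows that the condensate fraction tends to zero above $T^*_{\rm ideal}$. It does not by itself prove long-range order below $T^*_{\rm ideal}$, for which an analogue of Eq.(13) would be needed.

\vspace{1cm}
\noindent{\bf Conclusion}

\medskip
\noindent Hybridization with a Fermi sea is enough to make immobile local pairs superconduct. In the model Eq.(1) with $V_c<v/2$, bosons and fermion pairs both have long-range order in three dimensions, up to a temperature logarithmically larger than $v^2N(0)$. The mean-field value of the condensate density becomes exact at weak coupling. For $V_c>v/2$ the condensate vanishes in the same limit.

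Several questions remain open. Long-range order is proved only for hard-core bosons and half-filled chain bands, and the required smallness of $v/t$ has not been evaluated. The results therefore make no quantitative claim about the cuprates. Moreover, Eq.(33) is only a lower bound on $T_c$. The linearized mean-field equation gives $T_c\simeq2T^*$, with a condensate between $T^*$ and $2T^*$ that vanishes as a power of $v$. Such a condensate lies within the error of Eq.(31).

\end{document}
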